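\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{exa}[defi]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ring}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sht}{\mathsf{SHT}}
\newcommand{\tann}{\mathsf{Tan}}
\newcommand{\CAlg}{\mathsf{CAlg}}
\newcommand{\DAlg}{\mathsf{DAlg}}
\newcommand{\sch}{\mathrm{sch}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\str}{\mathrm{str}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
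\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{Schematic Homotopy Types and Tannakian Dg-Categories\\ in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far Moriya's equivalence \cite{moriya} between schematic homotopy types and Tannakian dg-categories extends beyond characteristic $0$, when the categories carry nothing more than a tensor structure. In characteristic $p$, a schematic homotopy type is the stack of fiber functors of its perfect complexes if and only if Frobenius is injective on $\pi_{2p-2}$ and bijective on all higher homotopy groups (Thm.~\ref{thmunit}). We attach homotopy group schemes to every Tannakian dg-category and prove an equivalence between the objects satisfying this condition on the two sides (Thm.~\ref{thmequiv}). Without the condition, fullness and essential surjectivity both fail. We deduce that over any field the schematization of a space of finite type is the stack of fiber functors of its local systems (Thm.~\ref{thmsch}).
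\end{abstract}
\begin{center}
\textit{Keywords: schematic homotopy type, Tannakian duality, dg-category,\\ $E_\infty$-algebra, Frobenius.}
\end{center}

\section{Introduction}
In \cite{champs}, To\"en attached to a connected space $K$ and a field $k$ a stack $(K\otimes k)^\sch$, the schematization, which records the finite rank local systems on $K$ and their cohomology. It is a schematic homotopy type: a connected stack whose homotopy sheaves are affine group schemes, unipotent above degree one. For $k$ of characteristic $0$, Moriya \cite{moriya} proved that schematic homotopy types are dual to Tannakian dg-categories, and that the schematization is dual to the dg-category of local systems.

In characteristic $p$ there is an obstacle. Schematic homotopy types are built from cosimplicial rings, while a tensor structure only produces $E_\infty$-rings. Recently, Nuiten and To\"en \cite{nt} pointed out that a duality based on tensor structures alone cannot hold in general, and proved one for categories which are also equipped with derived symmetric powers. On the other hand, theorems of Mandell \cite{mandell} and Burklund--Subramanian \cite{bs} show that $E_\infty$-rings are sometimes enough. In this paper we find exactly when the tensor structure is enough.

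We use two algebraic objects. The first is a \emph{Tannakian dg-category} $T$ (Def.~\ref{deftan}). This is the counterpart of Moriya's notion in which shifts and cones are retained and the tensor product is commutative up to coherent homotopy. Examples are the category $\Perf(X)$ of perfect complexes on a schematic homotopy type and the category $\Loc(K)$ of local systems of perfect complexes on $K$. Each $T$ has a stack of fiber functors $\Fib(T)$. The second object is an $E_\infty$-algebra $A(T)$, which replaces the equivariant dg-algebra of \cite{moriya}. From it we extract affine group schemes $\pi_n(T)$ (Def.~\ref{defpi}).

\subsubsection{Main results}
In characteristic $p$, we call a schematic homotopy type or a Tannakian dg-category \emph{tame} if the relative Frobenius is injective on $\pi_{2p-2}$ and bijective on $\pi_n$ for all $n>2p-2$. Nothing is required of $\pi_1,\dots,\pi_{2p-3}$. In characteristic $0$, every object is called tame. Let $\sht_*$ and $\tann_*$ be the $\infty$-categories of pointed schematic homotopy types and of Tannakian dg-categories with a fiber functor.

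\begin{thm}[Thm.~\ref{thmequiv}]\label{result1}
Over any field, $\Perf$ and $\Fib$ are mutually inverse equivalences
\[
\sht_*^{\mathrm{tame}}\simeq(\tann_*^{\mathrm{tame}})^{\mathrm{op}},
\]
and they preserve homotopy group schemes. The same holds for the unpointed categories.
\end{thm}

One would like to drop the word ``tame''. This is impossible, and the next theorem locates the failure for each individual $X$.

\begin{thm}[Thm.~\ref{thmunit}, Cor.~\ref{corpointed}]\label{result2}
Let $k$ have characteristic $p$, let $X\in\sht_*$ and let $d\geq-2$. The map $X\to\Fib(\Perf(X))$ is $d$-truncated if and only if the relative Frobenius of $X$ is $(d+2p-1)$-truncated. Moreover:
\begin{enumerate}
\item $X\simeq\Fib(\Perf(X))$ via this map if and only if $X$ is tame.
\item The map $[Z,X]_{\sht_*}\to[\Perf(X),\Perf(Z)]_{\tann_*}$ is bijective for all $Z$ if and only if Frobenius is injective on $\pi_{2p-1}(X)$ and bijective on $\pi_n(X)$ for all $n>2p-1$.
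\end{enumerate}
\end{thm}

The second half of Moriya's theorem concerns spaces. It extends as follows, with no assumption of nilpotence or goodness.

\begin{thm}[Thm.~\ref{thmsch}]\label{result3}
Let $K$ be a pointed connected space. The map $K\to\Fib(\Loc(K))$ is the schematization if $K$ is of finite type, or if $k$ has characteristic $p$ and $[k:k^p]<\infty$. Over every field with $[k:k^p]=\infty$ it fails to be so for some $K$.
\end{thm}

\subsubsection{Examples}
The stack $K(\Ga,n)$ is recovered as a stack of fiber functors exactly when $n\leq 2p-3$. Pointed maps into it are recovered exactly when $n\leq 2p-2$. The bound is also optimal for recognition: there is a Tannakian dg-category whose only homotopy groups are $\pi_1=\pi_{2p-2}=\Ga$ and which is not $\Perf(X)$ for any $X$ (Example~\ref{exaexotic}).

\subsubsection{Relation with other works}
In characteristic $0$, Thm.~\ref{result1} is an $\infty$-categorical form of \cite{moriya} and is not new; see also \cite{wallbridge,iwanari,nt}. The closest results in characteristic $p$ are \cite{nt} and \cite{bs}. The duality of \cite{nt} works over any ring and needs no condition on Frobenius, but it uses a $\Theta$-structure, as does the reconstruction of derived geometric stacks in \cite{ms}. Thm.~\ref{result2} says exactly when the extra structure can be dispensed with for schematic homotopy types.

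The paper \cite{bs} proves that perfect derived rings and perfect $E_\infty$-rings are the same. Geometrically, this treats affine stacks on which Frobenius is invertible, and we use it as an input. The additions here are arbitrary fundamental groups, the non-perfect range with its sharp bound, the converse, and the recognition theorem. We do not decide whether a non-tame $X$ is still determined by $\Perf(X)$ up to abstract equivalence.

Taking coefficients in the coordinate ring of the fundamental group is an idea from \cite{kpt,pridham,moriya}. The cotangent complex computation and the ring spectrum in subsection~\ref{simply} come from \cite{rr,schwede} and \cite[\S25.3]{sag}.

\subsubsection{Organization of the paper}
Section~\ref{prelim} collects known results. In section~\ref{tandga} we reduce Tannakian dg-categories to $E_\infty$-algebras and define their homotopy groups. Section~\ref{affine} treats simply connected affine stacks and contains the main arguments. In section~\ref{corr} we prove the three theorems. The Appendix contains a computation with Witt vectors, needed only in the boundary degree.

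\subsection{Notations and terminologies}
From now on $k$ has characteristic $p>0$, and
\[
m=2p-2.
\]
(In characteristic $0$ the algebras $S_n$ and $L_n$ below coincide, and the proof of Thm.~\ref{result1} goes through with $m=\infty$.) Categories are $\infty$-categories. Complexes are graded cohomologically, and we say that a complex lies in certain degrees if its cohomology does. The letter $R$ denotes a discrete commutative $k$-algebra. Stacks are fpqc hypersheaves on such algebras, with the universe conventions of \cite{champs}.

A map is $d$-truncated if its fibers are. Thus $(-2)$-truncated maps are equivalences and $(-1)$-truncated maps are monomorphisms. We write $F:X\to X^{(p)}$ for the relative Frobenius. For connected $X$ and $e\geq1$, it is $e$-truncated if and only if it is injective on $\pi_{e+1}$ and bijective on all higher homotopy sheaves. The letter $U$ denotes a commutative unipotent affine group scheme, not necessarily of finite type.

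\section{Preliminaries}\label{prelim}
\subsection{Affine stacks}
Let $\CAlg$ be the category of $E_\infty$-algebras over $k$, and $\DAlg$ that of derived commutative $k$-algebras. The forgetful functor $\DAlg\to\CAlg$ preserves limits and colimits \cite[Prop.~4.2.27]{raksit}. The coconnective objects of $\DAlg$ are the cosimplicial algebras \cite{mm}. For an augmented algebra $A$ we write $\bar A$ for the augmentation ideal and $\Sigma A=k\otimes_Ak$. We write $\Map_*$ for spaces of pointed or augmented maps, and $\ring(Y)=R\Gamma(Y,\ring)$. Put
\[
\Spec A\,(R)=\Map_{\DAlg}(A,R),\qquad \Spec^+\!A\,(R)=\Map_{\CAlg}(A,R),\qquad Y^+=\Spec^+\!\ring(Y).
\]
Maps $Z\to\Spec^+\!A$ are the same as $E_\infty$-maps $A\to\ring(Z)$. In particular there is a natural map $Y\to Y^+$.

\begin{thm}[{\cite[Cor.~2.2.3, Thm.~2.4.1, 2.4.5]{champs}}]\label{thmtoen}
\textup{(1)} If $A\in\DAlg$ is coconnective, then $A\simeq\ring(\Spec A)$. Such stacks $\Spec A$ are called affine.\\
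\textup{(2)} A pointed stack is $\Spec A$ for a coconnective $A$ with $\HH^0(A)=k$ if and only if it is connected and its homotopy sheaves are unipotent affine group schemes.
\end{thm}

The universal cover $\widetilde X$ of a pointed schematic homotopy type $X$ is therefore affine. So is its loop stack $\Omega X$ \cite[Cor.~3.16]{kpt}.

\begin{lem}\label{lembar}
Let $B$ be an augmented algebra with $\bar B$ in degrees $\geq s\geq1$, and let $M$ be a $B$-module in degrees $\geq r$. Then the cofiber of $M\to M\otimes_Bk$ lies in degrees $\geq r+s-1$.
\end{lem}
\begin{proof}
The bar construction gives it an exhaustive filtration with quotients $M\otimes(\bar B[1])^{\otimes j}$, $j\geq1$.
\end{proof}

Let $Y\to Z$ be a map of affine stacks, with $Z$ pointed and connected. By the lemma $\ring(Y)\otimes_{\ring(Z)}k$ is coconnective, so Thm.~\ref{thmtoen} gives
\begin{equation}\label{em}
\ring(Y\times_Z*)\simeq\ring(Y)\otimes_{\ring(Z)}k.
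\end{equation}
By looping, a pointed connected affine stack $Y$ is $(n-1)$-connected if and only if $\overline{\ring(Y)}$ lies in degrees $\geq n$. The truncation $Y\to\tau_{\leq n}Y$ is bijective on $\HH^{\leq n}$ and injective on $\HH^{n+1}$, so $\ring(Y)=\colim_n\ring(\tau_{\leq n}Y)$.

The algebra $\ring(K(U,n))$ is computed by a cosimplicial ring whose terms are tensor powers of $\ring(U)$. Hence it commutes with field extensions and turns cofiltered limits in $U$ into colimits.

\subsection{Steenrod operations}\label{steenrod}
Let $S_n\in\CAlg$ and $L_n\in\DAlg$ be the free algebras on a class $x$ of degree $n$. They are graded by \emph{weight}, with $x$ of weight $1$, and there is a graded map $S_n\to L_n$. We have $\Sigma L_{n+1}=L_n$, and $L_n=\ring(K(\Ga,n))$ for $n\geq0$.

The cohomology of an $E_\infty$-algebra carries stable operations $\beta^\epsilon P^s$ of degree $sm+\epsilon$, where $s\in\Z$ and $\epsilon\in\{0,1\}$ \cite{may}. For $p=2$ we put $\beta^\epsilon P^s=Sq^{2s+\epsilon}$. The classes $\beta^\epsilon P^sx$ with $2s+\epsilon\leq n$ form a basis of $\HH^*(S_n)$ in weight $p$, and the others vanish. In degree $0$ the operation $P^0$ is the $p$-th power, and on a cosimplicial algebra it is induced by Frobenius \cite{priddy}. We need two Adem relations:
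\begin{equation}\label{adem}
\beta P^{-1}P^0=0,\qquad P^{-1}\beta P^0=\beta P^0P^{-1}-P^0\beta P^{-1}.
\end{equation}

An algebra over $\mathbb F_p$ is called perfect if $P^0$ is bijective on its cohomology.

\begin{thm}[{\cite[Prop.~1.10, Thm.~1.25]{bs}}]
Over $\mathbb F_p$, the colimit of $S_n\to S_n\to\cdots$ along $x\mapsto P^0x$ is the free perfect $E_\infty$-algebra on a class of degree $n$. The forgetful functor from perfect derived rings to perfect $E_\infty$-algebras is an equivalence.
\end{thm}

For $n\geq0$, the free perfect derived ring on a class of degree $n$ is the colimit of $L_n$ along Frobenius. Extending scalars to $k$, we obtain
\begin{equation}\label{perfection}
\colim_{P^0}S_n\simeq\colim_{F}L_n .
\end{equation}

\section{Tannakian dg-categories and $E_\infty$-algebras}\label{tandga}
\subsection{Tannakian dg-categories}
All tensor functors below are exact, $k$-linear and symmetric monoidal.

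\begin{defi}[$\tann_*$, $\tann$, $\Fib$]\label{deftan}
A \textup{Tannakian dg-category with a fiber functor} is a small $k$-linear stable symmetric monoidal category $T$ in which every object is dualizable, together with a conservative tensor functor $\omega:T\to\Perf(k)$ which is t-exact for some bounded t-structure on $T$. Morphisms of $\tann_*$ are tensor functors over $\Perf(k)$. The category $\tann$ has the same objects, with $\omega$ forgotten and the t-structure retained, and its morphisms are t-exact tensor functors.

We let $\Fib(T)(R)$ be the space of tensor functors $T\to\Perf(R)$ which send the heart $T^\heartsuit$ to projective modules in degree $0$.
\end{defi}

By flat descent $\Fib(T)$ is a stack, pointed by $\omega$. A map $Z\to\Fib(T)$ is a tensor functor $T\to\Perf(Z)$ sending $T^\heartsuit$ to vector bundles.

The heart is a neutral Tannakian category, so it is the category of finite dimensional representations of an affine group scheme $G=\pi_1(T)$ \cite[Thm.~2.11]{dm}. The regular representation $\ring(G)$ is a commutative algebra in the heart of $\Ind T$. We put
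\[
A(T)=R\Hom_{\Ind T}(\mathbf 1,\ring(G))\in\CAlg,
\]
augmented by $\omega$ and the counit of $\ring(G)$. Since $\ring(G)$ is an injective $G$-module with invariants $k$, the ideal $\overline{A(T)}$ lies in degrees $\geq2$.

\begin{prop}\label{propcover}
\textup{(1)} Restriction to the heart defines a map $\Fib(T)\to BG$, whose fiber over the base point is $\Spec^+\!A(T)$.\\
\textup{(2)} A morphism of $\tann_*$ which induces equivalences on $\pi_1$ and on $A(-)$ is an equivalence.\\
\textup{(3)} If $X\in\sht_*$, then $\Perf(X)\in\tann_*$, with $G=\pi_1(X)$ and $A(\Perf(X))=\ring(\widetilde X)$. The canonical map $X\to\Fib(\Perf(X))$ lies over $BG$, and on fibers it is $\widetilde X\to\widetilde X^+$.
\end{prop}
\begin{proof}
(1) The stack of fiber functors of $T^\heartsuit$ is $BG$, the torsor attached to $\eta$ being $\Spec\eta(\ring(G))$ \cite[Thm.~3.2]{dm}. So an $R$-point of the fiber is a functor $\eta\in\Fib(T)(R)$ with an $R$-algebra map $\eta(\ring(G))\to R$.

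For $V\in T^\heartsuit$ there is an isomorphism of $\ring(G)$-modules $V\otimes\ring(G)\cong\omega(V)\otimes\ring(G)$. This has two consequences. First, if $\eta:T\to\Perf(R)$ is any tensor functor admitting an algebra map $\eta(\ring(G))\to R$, then $\eta(V)$ is free. Hence, by the universal property of module categories \cite[Cor.~4.8.5.21]{ha}, the $R$-points of the fiber are the colimit preserving tensor functors $\Mod_{\ring(G)}(\Ind T)\to\Mod_R$. Second, the unit is a compact generator of $\Mod_{\ring(G)}(\Ind T)$, so this tensor category is $\Mod_{A(T)}$ \cite[Prop.~7.1.2.7]{ha}. The functors in question are therefore the $E_\infty$-maps $A(T)\to R$.

(2) Identify the two hearts. It suffices to show that the functor is bijective on $\HH^iR\Hom(\mathbf 1,V)$ for all $G$-modules $V$, because objects are dualizable and the t-structures are bounded. This holds for direct sums of copies of $\ring(G)$. Every $V$ embeds in such a sum, namely $V\otimes\ring(G)$. Induction on $i$ and the five lemma, used first for injectivity and then for surjectivity, give the claim.

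(3) Let $x$ be the base point. As $X$ is connected, the restriction of a perfect complex $E$ to any $R$-point is locally isomorphic to $x^*E\otimes R$. So truncations commute with base change and define a bounded t-structure. Its heart consists of the vector bundles, which are the representations of $\pi_1(X)$.

For a $G$-module $V$, descent along $x$ gives $R\Gamma(X,V)=\mathrm{Tot}(\ring(\Omega X)^{\otimes\bullet}\otimes V)$, because $\Omega X$ is affine. The terms are coconnective, so this commutes with filtered colimits in $V$. Thus $A(\Perf(X))=R\Gamma(X,\ring(G))$. This is $\ring(\widetilde X)$, since $\widetilde X\to X$ is a $G$-torsor. Under (1), a point of $\widetilde X$ goes to evaluation at that point.
\end{proof}

\subsection{Cells}
For an augmented $E_\infty$-algebra $A$, let $Q(A)$ be the fiber of its $E_\infty$-cotangent complex at the augmentation. For an augmented derived ring, let $Q^\alg(A)$ be the fiber of the usual cotangent complex. These functors are left adjoint to $M\mapsto k\oplus M$, and there is a natural map $Q\to Q^\alg$. To \emph{attach} a complex $V$ to $A$ means to form a pushout $A\otimes_{\Sym(V[-1])}k$, where $\Sym$ is the free $E_\infty$-algebra.

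\begin{lem}\label{lemcells}
Let $n\geq0$. As an $E_\infty$-algebra, $L_n$ is obtained from $S_n$ by successively attaching complexes $V_w$ of weight $w=p,p+1,\dots$, such that:
\begin{enumerate}
\item $N_n:=V_p[-1]$ lies in degrees $\leq n-m+1$. Its cohomology groups in degrees $n-m+1$ and $n-m$ map isomorphically to the lines spanned by $\beta P^{-1}x$ and $P^{-1}x$ in $\HH^*(S_n)$.
\item $V_w$ lies in degrees $\leq n-m-3$ for $w>p$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A$ be graded by nonnegative weights, with $k$ in weight $0$. Suppose that $A_{w-1}\to A$ is an equivalence in weights $<w$, and let $V_w[-1]$ be its fiber in weight $w$. Attaching $V_w$ gives a map $A_w\to A$ which is an equivalence in weights $\leq w$. Starting from $A_0=k$, we get $A=\colim A_w$. Applying $Q$ shows that $V_w$ is the weight $w$ part of $Q(A)$.

Since $\Sigma^nL_n=k[x]$, we have $Q(L_n)=Q(k[x])[-n]$ as graded complexes. By \cite[Prop.~3.2]{rr},
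\begin{equation}\label{taq}
Q(k[x])\simeq k\otimes_{\mathbb S}\Z .
\end{equation}
In homological degrees $\leq m+2$ this has one-dimensional homology in degrees $0$, $m$, $m+1$, and also in degree $m+2$ if $p=2$. It has no other homology in that range.

For $k[x]$ we have $V_1=k$ and $V_w=0$ for $1<w<p$, and $V_p$ is the cofiber of $C_*(B\Sigma_p;k)\to k$. These already account for all the listed classes. This proves the bounds on degrees. Finally, $N_n$ is the fiber of $S_n\to L_n$ in weight $p$, and $\bar L_n$ lies in degrees $\geq n$. So in degrees $<n$ its cohomology is that of $S_n$ in weight $p$.
\end{proof}

\begin{cor}\label{cormaps}
\textup{(1)} Let $B\in\CAlg$ be augmented, with $\bar B$ in degrees $\geq r$, and let $j\geq0$. The restriction $\Map_*(L_j,B)\to\Map_*(S_j,B)=\Omega^\infty(\bar B[j])$ is an equivalence for $j\leq r+m-2$ and a monomorphism for $j=r+m-1$.\\
\textup{(2)} For $0\leq j\leq m+1$ there is a fiber sequence, natural in $R$,
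\[
\Map_{\CAlg}(L_j,R)\to\Omega^\infty(R[j])\to\Map(N_j,R).
\]
\end{cor}
\begin{proof}
Attaching $V$ replaces the space of maps by the fiber of a map to $\Map(V[-1],\bar B)$, or to $\Map(V[-1],R)$. In (1) these spaces are contractible if $j-m+1<r$, and discrete if $j-m+1=r$. In (2) they are contractible for $w>p$.
\end{proof}

\subsection{Homotopy invariants}
The forgetful functor from augmented derived rings to augmented $E_\infty$-algebras preserves colimits. So it has a right adjoint $A\mapsto A^\str$.

\begin{lem}\label{lemwhitehead}
Let $A\in\CAlg$ be augmented, with $\bar A$ in degrees $\geq n\geq2$. Then $\Spec A^\str$ is an $(n-1)$-connected affine stack. Put $U=\pi_n(\Spec A^\str)$, and use the composite $u:\ring(K(U,n))\to A^\str\to A$ to form
\[
A'=A\otimes_{\ring(K(U,n))}k.
\]
Then $\bar A'$ lies in degrees $\geq n+1$. If $A=\ring(Y)$ for a pointed affine stack $Y$, then $U=\pi_n(Y)$, and $A'$ is the algebra of the $n$-connected cover of $Y$.
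\end{lem}
\begin{proof}
By adjunction, $\Omega^\infty(\overline{A^\str}[j])$ is the space of augmented $E_\infty$-maps $L_j\to A$. Since $m\geq2$, Cor.~\ref{cormaps}(1) shows that $A^\str\to A$ is bijective on $\HH^{\leq n}$ and injective on $\HH^{n+1}$. This gives the first assertion. It also shows that $u$ has these two properties, so its cofiber lies in degrees $\geq n+1$. Now apply Lem.~\ref{lembar}.

If $A=\ring(Y)$, the unit $A\to A^\str$ is a map of derived rings and a section of the counit. So its cofiber lies in degrees $\geq n+2$. By \eqref{em} and Lem.~\ref{lembar}, the fiber of $\Spec A^\str\to Y$ is $n$-connected. Hence $U=\pi_n(Y)$, and $u$ is induced by $Y\to K(U,n)$. The last assertion follows from \eqref{em}.
\end{proof}

\begin{defi}[$\pi_n(T)$]\label{defpi}
Let $A$ be an augmented $E_\infty$-algebra with $\bar A$ in degrees $\geq2$. Put $A_2=A$. For $n\geq2$, let $\pi_n(A)$ and $A_{n+1}$ be the group $U$ and the algebra $A'$ which Lem.~\ref{lemwhitehead} attaches to $A_n$. For $T\in\tann_*$ and $n\geq2$, put $\pi_n(T)=\pi_n(A(T))$.
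\end{defi}

By Prop.~\ref{propcover}(3) and the lemma, we have $\pi_n(\Perf(X))=\pi_n(X)$ for every $X\in\sht_*$, tame or not.

\section{Affine stacks and their $E_\infty$-algebras}\label{affine}
\subsection{Eilenberg--MacLane stacks}
By \eqref{em}, the spaces $K(U,n)^+(R)$ form a spectrum as $n$ varies. So do the spaces $K(U,n)(R)$. Let $\E(U)(R)$ be the cofiber of the map from the latter spectrum to the former. By \eqref{em} again, $\E$ takes short exact sequences to fiber sequences. It also preserves cofiltered limits.

\begin{prop}\label{propE}
Suppose that $k$ is algebraically closed.\\
\textup{(1)} $\pi_i\E(U)=0$ for $i>-m$.\\
\textup{(2)} If $F:U\to U^{(p)}$ is bijective, then $\E(U)=0$.\\
\textup{(3)} If $F$ is injective, then $\pi_{-m}\E(U)=0$.
\end{prop}
\begin{proof}
Every $U$ is a cofiltered limit of algebraic groups having composition series with factors $\Ga$, $\alpha_p$ or $\Z/p$. The last two are kernels of surjective endomorphisms of $\Ga$.

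(1) By the preceding remark, it suffices to treat $\Ga$. For $0\leq j<m$ the space $\Map(N_j,R)$ is discrete, and it is a point for $j=0$. So Cor.~\ref{cormaps}(2) gives $K(\Ga,j)^+=K(\Ga,j)$, which is the claim.

(2) Consider the functor $U\mapsto\lim_j\E(U^{(p^{-j})})$, the limit being taken along Frobenius. It is exact and preserves cofiltered limits. By \eqref{perfection},
\[
\lim_FK(\Ga,n)^+(R)\simeq\lim_{P^0}\Map(S_n,R)\simeq\lim_FK(\Ga,n)(R).
\]
So the functor vanishes on $\Ga$, and hence on every $U$. If $F$ is bijective, its value is $\E(U)$.

(3) By (1), the functor $\pi_{-m}\E$ is left exact, so it takes $F$ to an injection. By Prop.~\ref{propwitt} in the Appendix, it takes $F$ to zero.
\end{proof}

\begin{cor}\label{corem}
Let $k$ be any field of characteristic $p$, and let $e\geq-1$. The map $K(U,n+1)\to K(U,n+1)^+$ is $e$-truncated in each of the following cases: $n\leq m+e$; $n=m+e+1$ and $F$ is injective on $U$; $F$ is bijective on $U$.
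\end{cor}
\begin{proof}
The assertion is fpqc local, so we may extend $k$ to its algebraic closure. The nonempty fibers of the map on $R$-points are equivalent to $\Omega^\infty(\E(U)(R)[n])$. Apply Prop.~\ref{propE}.
\end{proof}

\subsection{Simply connected stacks}\label{simply}
Write $\ell_i(U)=\HH^{-i}Q^\alg(\ring(U))$. Algebraic groups are local complete intersections, so $\ell_i(U)=0$ unless $i=0$ or $1$.

\begin{lem}\label{lemlie}
If $\ell_0(U)=0$, then $F$ is injective on $U$. If also $\ell_1(U)=0$, then $F$ is bijective.
\end{lem}
\begin{proof}
A group killed by $F$ and having $\ell_0=0$ is trivial. Indeed, it is a limit of finite groups of height at most one along surjections. Such surjections are surjective on Lie algebras \cite[II, \S7]{dg}, hence injective on $\ell_0$.

Since $\ell_0(\ker F)=\ell_0(U)$, the first assertion follows. For the second, let $C$ be the cokernel of $F$. It is killed by its own Frobenius, and there is an exact sequence $\ell_1(U)\to\ell_0(C)\to\ell_0(U^{(p)})$. So $C$ is trivial.
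\end{proof}

\begin{thm}\label{thmaffine}
Let $Y$ be a pointed simply connected affine stack, let $A=\ring(Y)$, and let $d\geq-2$. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $Y\to Y^+$ is $d$-truncated.
\item[\textup{(b)}] $\HH^iQ(A)\to\HH^iQ^\alg(A)$ is injective for all $i\geq d+2$.
\item[\textup{(c)}] $F$ is injective on $\pi_{m+d+2}(Y)$ and bijective on $\pi_n(Y)$ for all $n>m+d+2$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $U_n=\pi_n(Y)$ and $Y_n=\tau_{\leq n}Y$. Thus $Y_1=*$, and $Y_n$ is the fiber of a map $Y_{n-1}\to K(U_n,n+1)$.

(c)$\Rightarrow$(a). By \eqref{em}, $Y_n^+$ is the fiber of $Y_{n-1}^+\to K(U_n,n+1)^+$. By Cor.~\ref{corem}, each map $K(U_n,n+1)\to K(U_n,n+1)^+$ is $(d+1)$-truncated. By induction, each $Y_n\to Y_n^+$ is therefore $d$-truncated. Since $A=\colim\ring(Y_n)$, the map $Y\to Y^+$ is the limit of these maps.

(a)$\Rightarrow$(b). Take the fibers of $Y(k[\varepsilon])\to Y(k)$ and $Y^+(k[\varepsilon])\to Y^+(k)$ at the base point. We obtain the map
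\[
\Map(Q^\alg(A),k)\to\Map(Q(A),k).
\]
If $d=-2$, it is an equivalence. If $d\geq-1$, its fiber over the base point is $d$-truncated. In both cases it is surjective on $\pi_i$ for $i\geq d+2$. This is the dual of (b).

(b)$\Rightarrow$(c). The category of augmented derived rings is generated under colimits by the compact objects $L_n$, $n\in\Z$, and $\Sigma L_{n+1}=L_n$. So its stabilization is the category of modules over the ring spectrum $\Lambda=\mathrm{End}(\Sigma^\infty L_0)$. The spectrum underlying $\Sigma^\infty B$ is $\colim_j\overline{\Sigma^jB}[-j]$, which is $Q(B)$ by \cite[Thm.~7.3.4.13]{ha}. By \eqref{taq}, $\Lambda$ is connective, with $\pi_0\Lambda=k$ and $\pi_m\Lambda\neq0$.

The functors $Q$ and $Q^\alg$ preserve colimits. So they factor through $\Sigma^\infty$, as does the map between them, and $Q^\alg$ becomes $-\otimes_\Lambda k$. Hence if $\Sigma^\infty A$ is a free module with a basis element in degree $j$, then $\HH^{j-m}Q(A)\to\HH^{j-m}Q^\alg(A)$ is not injective. We shall show that $\Sigma^\infty A$ is always free.

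First consider the connective module $M(U)=\Sigma^\infty\ring(U)$. Lift a basis of $\pi_0M(U)=\ell_0(U)$ to a map from a free module. Its cofiber is connective, and becomes $\ell_1(U)[1]$ after tensoring with $k$. By Nakayama's lemma the cofiber is a sum of copies of $\Lambda[1]$. The attaching map is a matrix over $\pi_0\Lambda=k$ which vanishes after tensoring with $k$, so it is zero. Thus $M(U)$ is free, with bases of $\ell_0(U)$ and $\ell_1(U)$ in degrees $0$ and $-1$.

By \eqref{em}, we have $\Sigma^\infty\ring(K(U,n))=M(U)[-n]$, and there are cofiber sequences
\[
M(U_n)[-n-1]\to\Sigma^\infty\ring(Y_{n-1})\to\Sigma^\infty\ring(Y_n).
\]
The first term is free on elements of degrees $n+1$ and $n$. By induction, the second lies in degrees $\leq n-1$. So the first map is null. It follows that
\[
\Sigma^\infty A\simeq\bigoplus_{n\geq2}M(U_n)[-n].
\]
By (b), there is no basis element of degree $\geq m+d+2$. Hence $\ell_0(U_n)=0$ for $n\geq m+d+2$, and $\ell_1(U_n)=0$ for $n>m+d+2$. Lem.~\ref{lemlie} gives (c).
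\end{proof}

\subsection{Recognition}
\begin{thm}\label{thmrecog}
Let $A$ be an augmented $E_\infty$-algebra with $\bar A$ in degrees $\geq2$. Suppose that $F$ is injective on $\pi_m(A)$ and bijective on $\pi_n(A)$ for $n>m$. Then $Y=\Spec^+\!A$ is a simply connected affine stack with $\pi_n(Y)=\pi_n(A)$, and $A\to\ring(Y)$ is an equivalence.
\end{thm}
\begin{proof}
Let $A_n$ be as in Def.~\ref{defpi}, and put $U_n=\pi_n(A)$ and $Z_n=\Spec^+\!A_n$. Looping Cor.~\ref{corem} with $e=-1$ gives $K(U_n,n)^+=K(U_n,n)$. So there are fiber sequences
\[
Z_{n+1}\to Z_n\to K(U_n,n).
\]
Moreover $\lim_nZ_n=*$, because $\colim A_n=k$.

We claim that $Z_n$ is $(n-1)$-connected. Take a pointed map $S^i\to Z_n(R)$ with $0\leq i<n$. After a faithfully flat extension of $R$ it becomes null in $K(U_n,n)$, and so it lifts to $Z_{n+1}$. Repeat this, and let $R_\infty$ be the union of the successive extensions. It is faithfully flat over $R$. Over $R_\infty$ the map factors through $\lim_jZ_j(R_\infty)=*$, which proves the claim.

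The long exact sequences now give $\pi_n(Z_j)=U_n$ for $j\leq n$. So every $Z_j$ is affine, by Thm.~\ref{thmtoen}.

Let $C_n$ be the cofiber of $A_n\to\ring(Z_n)$. Both augmentation ideals lie in degrees $\geq n$, so $C_n$ lies in degrees $\geq n-1$. By \eqref{em}, we have $C_{n+1}=C_n\otimes_{\ring(K(U_n,n))}k$. By Lem.~\ref{lembar}, this operation preserves the lowest nonzero cohomology group. Hence $C_2=0$.
\end{proof}

\section{Correspondence with schematic homotopy types}\label{corr}
\subsection{Equivalence between tame objects}
\begin{thm}\label{thmunit}
Let $X\in\sht_*$ and $d\geq-2$. The map $X\to\Fib(\Perf(X))$ is $d$-truncated if and only if $F:X\to X^{(p)}$ is $(d+2p-1)$-truncated. In particular, it is an equivalence if and only if $X$ is tame.
\end{thm}
\begin{proof}
By Prop.~\ref{propcover}(3), the base change of this map along the cover $*\to B\pi_1(X)$ is $\widetilde X\to\widetilde X^+$. Apply Thm.~\ref{thmaffine}.
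\end{proof}

\begin{cor}\label{corpointed}
For $X\in\sht_*$ the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\Map_{\sht_*}(Z,X)\to\Map_{\tann_*}(\Perf(X),\Perf(Z))$ is an equivalence for every $Z\in\sht_*$.
\item[\textup{(b)}] This map is surjective on $\pi_0$ for every $Z\in\sht_*$.
\item[\textup{(c)}] $F$ is injective on $\pi_{2p-1}(X)$ and bijective on $\pi_n(X)$ for $n>2p-1$.
\end{enumerate}
\end{cor}
\begin{proof}
The target in (a) is $\Map_*(Z,\Fib(\Perf(X)))$. Under (c), the map $X\to\Fib(\Perf(X))$ is a monomorphism. As $Z$ is connected, (a) follows. Clearly (a) implies (b).

Assume (b). Both spaces lie over the discrete space $\Map_*(Z,B\pi_1(X))$. Taking fibers over the trivial map, we see that $\Map_*(Z,\widetilde X)\to\Map_*(Z,\widetilde X^+)$ is surjective on $\pi_0$. For $Z=\Spec(k\oplus k[-i])$ with $i\geq1$, this map on $\pi_0$ is dual to $\HH^iQ(\ring(\widetilde X))\to\HH^iQ^\alg(\ring(\widetilde X))$. So Thm.~\ref{thmaffine} with $d=-1$ gives (c).
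\end{proof}

\begin{thm}\label{thmequiv}
The functors $\Perf$ and $\Fib$ are mutually inverse equivalences between the tame objects of $\sht_*$ and those of $\tann_*^{\mathrm{op}}$. They preserve homotopy group schemes. The same holds for the underlying objects in the unpointed categories $\sht$ and $\tann^{\mathrm{op}}$.
\end{thm}
\begin{proof}
We saw after Def.~\ref{defpi} that $\Perf$ preserves homotopy groups, and hence tameness. If $X$ is tame, Thm.~\ref{thmunit} gives
\[
\Map(Z,X)\simeq\Map(Z,\Fib(\Perf(X)))=\Map_{\tann}(\Perf(X),\Perf(Z)).
\]
Taking fibers over the base point gives the pointed version. So $\Perf$ is fully faithful on tame objects.

Let $T$ be tame, and put $X=\Fib(T)$. By Prop.~\ref{propcover}(1) and Thm.~\ref{thmrecog}, the fiber of $X\to B\pi_1(T)$ is a simply connected affine stack with homotopy groups $\pi_n(T)$. So $X$ is a tame schematic homotopy type, and $\widetilde X=\Spec^+\!A(T)$. The canonical functor $T\to\Perf(X)$ is an isomorphism on $\pi_1$. On $A(-)$ it induces the map $A(T)\to\ring(\Spec^+\!A(T))$, which is an equivalence by Thm.~\ref{thmrecog}. By Prop.~\ref{propcover}(2), we get $T\simeq\Perf(X)$.
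\end{proof}

\subsection{The schematization}
We say that a space is of finite type if it has a CW model with finitely many cells in each dimension.

\begin{thm}\label{thmsch}
Let $K$ be a pointed connected space. If $[k:k^p]<\infty$ or $K$ is of finite type, then $(K\otimes k)^\sch$ is tame and $K\to\Fib(\Loc(K))$ is the schematization. If $[k:k^p]=\infty$, both conclusions fail for $K=K(\bigoplus_{\mathbb N}\Z/p,\,2p-1)$.
\end{thm}
\begin{proof}
Put $X=(K\otimes k)^\sch$. Its fundamental group is the pro-algebraic completion of $\pi_1(K)$, and $K\to X$ preserves the cohomology of finite rank local systems \cite[\S2]{kpt}. So $\Perf(X)\simeq\Loc(K)$. By Thm.~\ref{thmunit}, the two conclusions are equivalent.

Let $k'/k$ be an algebraic extension, and suppose that it is finite or that $K$ is of finite type. We claim that $K\to X_{k'}$ also induces an equivalence on perfect complexes. It suffices to compare hearts and cohomology. If the extension is finite, each heart consists of the $k'$-modules in the corresponding heart over $k$, and cohomology is computed by restriction of scalars. If $K$ is of finite type, then on both sides every representation is defined over a finite subextension, and cohomology commutes with extension of scalars. (For $X$, use the formula in the proof of Prop.~\ref{propcover}(3).) So this case reduces to the finite one.

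Apply the claim to the Frobenius $k\to k$. The Frobenius of the constant stack $K$ is the identity, so $F:X\to X^{(p)}$ is a map under $K$. It therefore induces an equivalence on $\Perf$. By Prop.~\ref{propcover}(3) and Thm.~\ref{thmtoen}, it is an equivalence on fundamental groups and on universal covers. Hence $X$ is tame.

For the last assertion, put $n=2p-1$. Here $X$ is affine and $(n-1)$-connected. If it were tame, $F$ would be an equivalence. Then the $p$-th powers would span $\HH^n(X,\ring)=\HH^n(K;k)=k^{\mathbb N}$ over $k$. But the coordinates of a finite sum $\sum c_jv_j^p$ span a finite dimensional space over $k^p$. This is a contradiction when $[k:k^p]=\infty$.
\end{proof}

\subsection{Examples}
\begin{exa}
Frobenius is not injective on $\Ga$ or $\alpha_p$. So $K(\Ga,n)$ and $K(\alpha_p,n)$ are tame exactly when $n<m$. By Cor.~\ref{corpointed}, the functor $\Perf$ on all of $\sht_*$ is not full, even on homotopy categories. For $U=\Spec k[x^{1/p^\infty}]/(x)$, Frobenius is injective but not bijective. So $K(U,n)$ is tame exactly when $n\leq m$.
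\end{exa}

\begin{exa}\label{exaexotic}
There is an object $T\in\tann_*$ with $\pi_1(T)=\pi_m(T)=\Ga$ and no other homotopy groups, which is not equivalent to $\Perf(X)$ for any $X\in\sht_*$.
\end{exa}
\begin{proof}
The top cohomology of $N_{m+1}[1]$ is a line in degree $1$. Projecting onto it and using Cor.~\ref{cormaps}(2), we get pointed maps
\[
\Omega^\infty(R[1])\to\Map(N_{m+1}[1],R)\to\Map_{\CAlg}(L_{m+1},R).
\]
Their composite is a map of stacks $\psi:B\Ga\to\Spec^+\!L_{m+1}$ which is injective on $\pi_1$. It corresponds to an augmented $E_\infty$-map $L_{m+1}\to L_1$. Put $A=L_1\otimes_{L_{m+1}}k$ and $T=\Perf(A)$.

By Lem.~\ref{lembar}, the map $L_1\to A$ is bijective on $\HH^{\leq1}$ and injective on $\HH^2$. In particular, $A$ is coconnective with $\HH^0(A)=k$. For such an algebra, $\Perf(A)$ has a bounded t-structure whose heart consists of the iterated extensions of $A$ \cite{kn}. So $T\in\tann_*$, and $\Perf(B\Ga)=\Perf(L_1)\to T$ is an equivalence on hearts. The regular representation corresponds to the $L_1$-algebra $k$. Hence $A(T)=k\otimes_{L_1}A=L_m$, which gives the homotopy groups.

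Suppose that $T\simeq\Perf(X)$. Then $\ring(X)\simeq A$, and $L_1\to A$ gives a map $X\to\Spec^+\!L_1=B\Ga$. Its class in $\HH^1(X,\ring)=\Hom(\pi_1(X),\Ga)$ is nonzero. But its composite with $\psi$ is null, because $L_{m+1}\to A$ factors through $k$. This contradicts the injectivity of $\psi$ on $\pi_1$.
\end{proof}

\appendix
\section{Appendix}
\subsection{The boundary degree}
Here $k$ is algebraically closed. Put $\lambda(U)=\pi_{-m}\E(U)$ and $\lambda'(U)=\pi_{-m-1}\E(U)$; these are functors of $R$. By Prop.~\ref{propE}(1), $\lambda$ is left exact and preserves cofiltered limits. Let $W_n$ be the group of Witt vectors of length $n$.

\begin{lem}\label{lemwitt}
The functors $\lambda(\Ga)$ and $\lambda'(\Ga)$ are represented by the affine line. Moreover:
\begin{enumerate}
\item Multiplication by $t\in k^\times$ on $\Ga$ acts on $\lambda(\Ga)$ by $t^p$.
\item Frobenius acts on $\lambda(\Ga)$ by zero.
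\item If $a\in\lambda(\Ga)(R)=R$ lifts to $\lambda(W_2)(R)$, then $a^p=0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Cor.~\ref{cormaps}(2), for $j=m$ and $j=m+1$ we have
\[
\pi_{-j}\E(\Ga)(R)=\pi_0\Map_{\CAlg}(L_j,R)=\Hom(\HH^1(N_j),R).
\]
The space $\HH^1(N_j)$ is a line of weight $p$, spanned by $\beta P^{-1}x$ for $j=m$ and by $P^{-1}x$ for $j=m+1$. This gives the first assertion and part 1.

Let $C$ be the cofiber of $\beta P^{-1}x:S_1\to S_m$ in augmented algebras, and let $C'$ be that of $P^{-1}x:S_1\to S_{m+1}$. The natural maps $C\to L_m$ and $C'\to L_{m+1}$ are bijective on $\pi_0\Map(-,R)$. In both cases this set is identified with $\pi_1\Map(S_1,R)=R$ by the boundary map. Since $\bar L_m$ lies in degrees $\geq2$, an augmented map from $C$ or $C'$ to $L_m$ is determined up to homotopy by the image of $x$.

By the first relation in \eqref{adem}, there is a map $C\to S_m$ sending $x$ to $P^0x$. So the composite $C\to L_m\xrightarrow{F}L_m$ factors through $S_m$. As $\Map(S_m,R)$ is connected, part 2 follows.

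The nonsplit extension $W_2$ is classified by a nonzero element of weight $p$ in $\HH^{m+1}(L_m)$. By Lem.~\ref{lemcells}, this element comes from $S_m$. So it is $c\,\beta P^0x$ with $c\neq0$. In $S_m$ the class $P^{-1}x$ has degree $0$, so $\beta P^0P^{-1}x=0$. The second relation in \eqref{adem} therefore gives a homotopy commutative square
\[
\xymatrix@C=5em{
S_1\ar[r]^{-c^pP^0}\ar[d]_{P^{-1}}&S_1\ar[d]^{\beta P^{-1}}\\
S_{m+1}\ar[r]^{c\,\beta P^0}&S_m .}
\]
It induces a map $C'\to C$. By the uniqueness noted above, this is compatible with the map $L_{m+1}\to L_m$ classifying $W_2$. On $\pi_1\Map(S_1,R)=R$, the top arrow induces $a\mapsto-c^pa^p$, because $P^0$ is stable. So this is the connecting map $\lambda(\Ga)\to\lambda'(\Ga)$, and part 3 follows.
\end{proof}

\begin{prop}\label{propwitt}
For every $U$, the map $\lambda(F):\lambda(U)\to\lambda(U^{(p)})$ is zero.
\end{prop}
\begin{proof}
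We may assume that $U$ is of finite type. Then it embeds in a product of copies of some $W_n$ \cite[V, \S1]{dg}. As $\lambda$ is left exact, we may assume that $U=W_n$.

First, $\lambda(W_n)$ is an affine group scheme. For $n=1$ it is the affine line with origin $0$, hence the additive group. For $n>1$ there is an exact sequence of functors
\[
0\to\lambda(\Ga)\xrightarrow{\lambda(V^{n-1})}\lambda(W_n)\to\lambda(W_{n-1})\to\lambda'(\Ga),
\]
where $V$ is the Verschiebung. By induction, the kernel of the last map is an affine scheme. The functor $\lambda(W_n)$ surjects onto it on all $R$-points, so it is the product of that scheme with a line.

We now prove the claim by induction on $n$. The case $n=1$ is part 2 of Lem.~\ref{lemwitt}. For $n>1$, the inductive hypothesis and the sequence above give $\lambda(F)=\lambda(V^{n-1})\circ b$ for a homomorphism $b:\lambda(W_n)\to\lambda(\Ga)$.

Let $a:\lambda(W_n)\to\lambda(\Ga)$ be induced by the first Witt coordinate. Its kernel is the image of $\lambda(W_{n-1})$ under $\lambda(V)$. Since $FV=VF$, the map $b$ vanishes on this kernel. By part 3 of Lem.~\ref{lemwitt}, the image of $a$ is a subgroup scheme of $\alpha_p$. If it is trivial, then $b=0$. Otherwise it is $\alpha_p$, and $b=\gamma a$ for some $\gamma\in\Hom(\alpha_p,\Ga)=k$.

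Let $t\in k^\times$ act on $W_n$ by its Teichm\"uller representative $[t]$. We have $F[t]=[t^p]F$ and $[t]V^{n-1}=V^{n-1}t^{p^{n-1}}$. By part 1 of Lem.~\ref{lemwitt}, this action multiplies $a$ by $t^p$ and $b$ by $t^{p^{n+1}}$. As $k$ is infinite, $\gamma=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{dg} M. Demazure, P. Gabriel, {\em Groupes alg\'ebriques, Tome I}, Masson, 1970.
\bibitem{may} J. P. May, {\em A general algebraic approach to Steenrod operations}, Lecture Notes in Math. 168, Springer, 1970, 153--231.
\bibitem{priddy} S. Priddy, {\em Primary cohomology operations for simplicial Lie algebras}, Illinois J. Math. 17 (1973).
\bibitem{dm} P. Deligne, J. S. Milne, {\em Tannakian categories}, Lecture Notes in Math. 900, Springer, 1982, 101--228.
\bibitem{mandell} M. Mandell, {\em $E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001), 43--94.
\bibitem{schwede} S. Schwede, {\em Stable homotopy of algebraic theories}, Topology 40 (2001), 1--41.
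\bibitem{rr} B. Richter, A. Robinson, {\em Gamma homology of group algebras and of polynomial algebras}, Contemp. Math. 346 (2004).
\bibitem{champs} B. To\"en, {\em Champs affines}, Selecta Math. 12 (2006), 39--135.
\bibitem{pridham} J. P. Pridham, {\em Pro-algebraic homotopy types}, Proc. Lond. Math. Soc. 97 (2008), 273--338.
\bibitem{kpt} L. Katzarkov, T. Pantev, B. To\"en, {\em Algebraic and topological aspects of the schematization functor}, Compos. Math. 145 (2009), 633--686.
\bibitem{moriya} S. Moriya, {\em The de Rham homotopy theory and differential graded category}, arXiv:0912.4844.
\bibitem{wallbridge} J. Wallbridge, {\em Higher Tannaka duality}, thesis, University of Adelaide, 2011.
\bibitem{kn} B. Keller, P. Nicol\'as, {\em Weight structures and simple dg modules for positive dg algebras}, Int. Math. Res. Not. (2013).
\bibitem{iwanari} I. Iwanari, {\em Tannaka duality and stable infinity-categories}, arXiv:1409.3321.
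\bibitem{ha} J. Lurie, {\em Higher Algebra}, 2017.
\bibitem{sag} J. Lurie, {\em Spectral Algebraic Geometry}, 2018.
\bibitem{raksit} A. Raksit, {\em Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.
\bibitem{mm} A. Mathew, S. Mondal, {\em Affine stacks and derived rings}, preprint, 2025.
\bibitem{nt} J. Nuiten, B. To\"en, {\em $\Theta$-categories and Tannakian duality}, arXiv:2508.03145.
\bibitem{ms} J. Mundinger, S. Sahai, {\em Tannakian reconstruction in derived algebraic geometry}, arXiv:2608.00999.
\bibitem{bs} R. Burklund, V. Subramanian, {\em Fixed points via tilting}, arXiv:2611.01985.
\end{thebibliography}
\end{document}
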